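# Parallel multicomponent interferometer beyond the $N^{-2/3}$ limit with an entangled spinor condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

Parallel interferometers in the Zeeman sublevels of a spinor condensate share a phase that changes randomly from run to run. Such a phase must be measured in one shot and without a working point. With $N$ atoms, a fixed number of ensembles and a fixed linear readout, the best error known for this task scales as $N^{-2/3}$. Here we show theoretically that $K$ entangled components reproduce an ideal interference signal with error of order $N^{-2K/(2K+1)}$ at every phase. The readout is one beam splitter followed by a weighted sum of atom counts. We prove that no state and no choice of weights gives a better exponent. Two quadratures then determine an unknown phase with the same scaling, and relative phases retain it under arbitrary common phase noise. We also prove that imaging spatial fringes cannot improve on $N^{-2/3}$ by more than a logarithmic factor, for any state of a fixed number of components.

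## I. Introduction

Entanglement can lower the phase error of an atom interferometer from $N^{-1/2}$ towards the Heisenberg limit $1/N$, but most schemes need the phase to lie near a known working point [1]. This condition fails in the parallel multicomponent interferometer of Tang *et al.* [2]. They observed spatial fringes of visibility about 0.6 in four Zeeman sublevels of a spin-2 condensate. The phase of each pattern was random from run to run, while the differences between the patterns were reproducible. A later experiment superposed such patterns to form a multimode interferometer [3].

Several approaches to an unknown phase have arrived at the same exponent. He *et al.* found that planar squeezing, which reduces two orthogonal spin variances together, gives an error of order $N^{-2/3}$ [4], and phase estimation with planar squeezing has been demonstrated [5]. Chwedeńczuk *et al.* obtained $N^{-2/3}$ from a fit to spatial fringes [6]. Corgier *et al.* obtained $N^{-2/3}$ per shot for two squeezed interferometers with a fully random common phase [7]. Recent numerical work shows that entangling the ensembles improves this differential measurement further at finite $N$ [8].

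Better exponents have required additional resources. These include feedback between ensembles [9], entangling operations after the phase is imprinted [10], and cascades of maximally entangled states whose length grows with $N$ [11]. Heisenberg-limited Cramér–Rao bounds are known for position measurements [12] and for differential sensing [13], but reaching them requires prior knowledge of the signal or repeated runs at the same value. To our knowledge, $N^{-2/3}$ is the best exponent reported without any of these resources.

Here we show that the phase shared by parallel components, which is the feature established in Ref. [2], allows this exponent to be exceeded. Two entangled components give $N^{-4/5}$, three give $N^{-6/7}$, and the exponent tends to the Heisenberg value as components are added. We give the states explicitly, prove a matching lower bound, and show that the gain cannot be obtained with the imaging readout of Ref. [2]. All results are analytical and concern ideal, lossless interferometers unless stated otherwise.

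## II. Interferometer design and signal analysis

### A. Interferometric sequence

We consider $K$ components, labeled $a=1,\dots,K$. They may be Zeeman sublevels or any other separately counted channels. Component $a$ has $2j_a$ atoms in two paths and is described by a pseudospin $\mathbf J^a$, where $J_z^a$ is half the population difference of the paths. The total atom number is at most $N$.

All components acquire the same phase through $U=\exp(-i\varphi\sum_aJ_z^a)$. Known offsets between them, such as the values $0$ and $\pi$ seen in Ref. [2], are absorbed into the input state. A balanced beam splitter then recombines the two paths, and the atoms in the output ports are counted. This measures every $J_x^a$, or every $J_y^a$ if the beam-splitter phase is shifted by $\pi/2$.

For real weights $g_a$ we define

$$X=\sum_ag_aJ_x^a,\qquad Y=\sum_ag_aJ_y^a,\qquad \delta^2=\langle(X-1)^2\rangle+\langle Y^2\rangle, \tag{1}$$

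with averages taken in the input state. The signal $x$ is the measured value of $X$. Since $U^\dagger XU=X\cos\varphi-Y\sin\varphi$,

$$\mathbb E\,(x-\cos\varphi)^2=\big\langle[(X-1)\cos\varphi-Y\sin\varphi]^2\big\rangle\le\delta^2 \tag{2}$$

at every $\varphi$. The average of the left side over $\varphi$ is exactly $\delta^2/2$. Thus $\delta$ measures the single-shot deviation, including bias, from an ideal signal of unit visibility.

Let $\delta_K(N)$ be the infimum of $\delta$ over all states, all weights and all divisions of the atoms among the components. The case $K=1$ is planar squeezing, for which Ref. [4] found $\delta^2\approx1.5\,N^{-4/3}$.

### B. Theory of the entangled multicomponent interferometer

**Result 1.** *For every $K\ge1$ there is a constant $C_K$ such that, for all $N\ge1$,*

$$\frac{(10K)^{-2K}}{8K+8}\,N^{-\frac{2K}{2K+1}}\;\le\;\delta_K(N)\;\le\;C_K\,N^{-\frac{2K}{2K+1}}. \tag{3}$$

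The upper bound is attained as follows. Set

$$\lambda_a=\prod_{b\ne a}\frac{b^2}{b^2-a^2},\qquad j_a=\frac{n|\lambda_a|}{a},\qquad g_a=\frac{(-1)^{a-1}a}{n}, \tag{4}$$

so that $g_aj_a=\lambda_a$. Here $n$ is a large multiple of a fixed integer, chosen to make every $j_a$ an integer. The atom number is proportional to $n$. Put

$$t=n^{-1/(2K+1)},\qquad w_a=t^2a^2 .$$

To each list $m=(m_1,\dots,m_K)$ of eigenvalues of the $J_z^a$ we assign coordinates $\xi(m)=(\xi_0,\dots,\xi_{K-1})$ by

$$m_a=nt\lambda_aP_\xi(w_a),\qquad P_\xi(w)=\sum_{i=0}^{K-1}\xi_iw^i. \tag{5}$$

The assignment is unique because the $w_a$ are distinct. The input state is

$$|\psi\rangle=Z^{-1/2}\sum_mf\big(\xi(m)\big)\,|m_1,\dots,m_K\rangle, \tag{6}$$

where $f$ is any fixed nonzero, real, smooth function of compact support and $Z$ is the normalization. Appendix A proves that this state has $\delta=O(t^{2K})$, which is the upper bound in Eq. (3).

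The mechanism is geometric. A small phase error requires a large spread $nt$ of the path imbalance. On a single Bloch sphere this spread shortens the equatorial spin by a fluctuating fraction of order $t^2$. Balancing $t^2$ against $1/(nt)$ gives $n^{-2/3}$.

In the state (6), the components experience this distortion in a correlated way, as values of one smooth function at the points $w_a$. The $\lambda_a$ are the weights that extrapolate such a function to $w=0$, where the distortion vanishes. The remainder is of order $t^{2K}$, and balancing it against $1/(nt)$ gives Eq. (3).

This is Richardson extrapolation carried out within one quantum state, and the alternating weights resemble those of Yoshida's integrators [14]. The idea is also related to noise cancellation with oppositely oriented spins [15]. Exactly opposite weights on equal ensembles would cancel the common phase signal as well, whereas Eq. (4) preserves it because $\sum_a\lambda_a=1$.

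### C. Extracting the phase from the counts

**Two quadratures.** Take two copies of the state, measuring $X$ on one and $Y$ on the other. We have $U^\dagger YU=Y\cos\varphi+X\sin\varphi$. Adding the two mean-square errors cancels the cross terms, so the outcomes satisfy

$$\mathbb E\,|x+iy-e^{i\varphi}|^2=\delta^2 .$$

Every complex number $z$ obeys $|\arg z|\le\pi|z-1|$. The estimate $\hat\varphi=\arg(x+iy)$ therefore has

$$\mathbb E\,|\hat\varphi-\varphi|^2\le\pi^2\delta^2\qquad\text{for every }\varphi, \tag{7}$$

where distances are taken on the circle. Four channels thus measure a completely unknown phase in one shot with error $O(N^{-4/5})$.

**One quadrature.** For $\alpha,\beta\in[0,\pi]$, concavity of the sine gives

$$|\cos\alpha-\cos\beta|=2\sin\tfrac{\alpha+\beta}2\,\big|\sin\tfrac{\alpha-\beta}2\big|\ge\frac{\sin\beta}{\pi}\,|\alpha-\beta| .$$

After clipping $x$ to $[-1,1]$, the quantity $\arccos x$ therefore estimates $|\varphi|$, for $\varphi\in(-\pi,\pi)$, with rms error at most $\pi\delta/|\sin\varphi|$.

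One further channel of $N$ unentangled atoms, read in the other quadrature, fixes the sign of $\varphi$. By Hoeffding's inequality it fails with probability at most $e^{-N\sin^2\varphi/2}$. The five sublevels of a spin-2 atom then give an error $O(N^{-8/9})$ at any fixed distance from the extrema of the signal.

## III. Towards optimal precision with state and readout design

### A. Optimization of the weights and the state

The lower bound in Eq. (3) is proved in Appendix C. It allows mixed states and weights that depend arbitrarily on $N$. It also covers different beam-splitter phases for different components, since these can be absorbed into the state. By the phase average of Eq. (2), no weighted sum of the counts of $K$ components can follow $\cos\varphi$ with a better exponent.

Entanglement between the components is necessary. Consider a product state with $\delta<1/2$. Then $\langle X\rangle>1/2$, so some component has $g_a\langle J_x^a\rangle>1/(2K)$. Its contribution to the variances of $X$ and $Y$ is at most $\delta^2$. Rotating and rescaling that component alone gives $\delta_1(N)\le2K\delta$. The same inequality is trivial for $\delta\ge1/2$, because $\delta_1\le1$. Since $\delta^2$ is linear in the state, every mixture of product states obeys

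$$\delta\ge\frac{\delta_1(N)}{2K}. \tag{8}$$

Separately squeezed components therefore cannot pass the exponent $2/3$ with this readout.

For $K=2$, Eq. (4) gives atom numbers in the ratio $8:1$ and weights in the ratio $1:-2$. A variational choice of $f$ in Appendix B yields

$$\limsup_{N\to\infty}N^{8/5}\,\delta_2(N)^2<8.71. \tag{9}$$

The leading terms $8.71\,N^{-8/5}$ and $1.5\,N^{-4/3}$ cross near $N\sim10^3$. At $N=2\times10^5$, the atom number of Ref. [2], the first is smaller by a factor of about four.

### B. Analyzing the limit of fringe imaging

In Ref. [2] the paths overlap during time of flight and the resulting fringes are imaged. We consider the ideal form of this readout. Each component is a two-mode Bose gas, the two wave packets have the same envelope covering many fringes, and every atom is located exactly.

**Result 2.** *Let $\varphi$ be uniformly random, $N\ge3$ and $\Lambda=8[N^2\ln(N+1)]^{1/3}$. For every state of $K$ components and every estimator based on the atom positions,*

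$$\Pr\left(|\hat\varphi-\varphi|>\frac{\pi}{2^{K+4}(2K\Lambda+1)}\right)\ge\frac34. \tag{10}$$

The proof is in Appendix D. The depth of the dark fringes reveals the magnitude of each path imbalance to within about $N^{2/3}$ atoms, and this information limits the phase resolution.

At fixed $K$, the exponent found in Ref. [6] for a density fit is therefore the best possible in a single shot, even if all correlations are used. This is consistent with the Heisenberg-limited Fisher information of Ref. [12], which describes repeated runs. By Eqs. (7) and (10), the counting scheme with $K\ge2$ outperforms every such imaging scheme by a power of $N$.

## IV. The phase stability

We now let two groups of components acquire the phases

$$\varphi_A=\Phi+\Delta\varphi,\qquad\varphi_B=\Phi,$$

where $\Phi$ is an uncontrolled common phase. The groups may be different sublevels or different clouds. Each consists of two copies of the state (6), read as in Sec. II C.

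Equation (7) holds at every phase. Applying it to each group and using the triangle inequality gives the following.

**Result 3.** *For every $\Delta\varphi$ and every distribution of $\Phi$, a single run gives*

$$\Big[\mathbb E\,|\hat\varphi_A-\hat\varphi_B-\Delta\varphi|^2\Big]^{1/2}\le2\pi\delta=O\big(N^{-2K/(2K+1)}\big). \tag{11}$$

With more groups, the bound holds for all pairwise differences.

Imaging cannot match this. If $\Phi$ and $\Delta\varphi$ are independent and uniform, so are $\varphi_A$ and $\varphi_B$. Conditioning on $\varphi_B$ and on the image of group $B$ leaves a state of group $A$ to which Result 2 applies.

A smaller version fits into the four channels of Ref. [2]. Let $m_F=2,1$ form one entangled pair and $m_F=-1,-2$ another, each read in one quadrature. By Eq. (2), every shot lies within rms distance $\sqrt2\,\delta=O(N^{-4/5})$ of the point $(\cos\varphi_A,\cos\varphi_B)$ on the ideal ellipse, whatever the value of $\Phi$. The corresponding optimized scatter in Ref. [7] is of order $N^{-2/3}$. This version retains the sign ambiguities usual in ellipse measurements.

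Three imperfections can be bounded directly.

- **Counting noise.** Independent noise of standard deviation $\sigma$ in each $J_x^a$ adds $\sigma^2\sum_ag_a^2$ to the mean-square error. A resolution $\sigma=O(N^{1/(2K+1)})$ is sufficient, so single atoms need not be resolved.
- **Phase offsets.** Residual offsets $\epsilon_a$ within a group change the measured operator by at most $\sum_a|\lambda_a\epsilon_a|$ in norm. They must be stable to the target precision.
- **Loss.** If each atom is detected independently with probability $\eta$, the rescaled signal gains a variance $(1-\eta)\sum_ag_a^2j_a/(2\eta)$. The exponent survives if $1-\eta=O(N^{-(2K-1)/(2K+1)})$.

The last condition is demanding. For $K=2$ and $N=2\times10^5$, the added noise equals the phase-averaged ideal noise at a loss of about $10^{-3}$. At fixed loss the scaling returns to $N^{-1/2}$, as it does for any interferometer [16].

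## V. Conclusion

We have shown that each entangled component added to a parallel interferometer raises its precision exponent, from $2/3$ for one component to $2K/(2K+1)$ for $K$ components. The gain holds at every phase and in a single run, and it passes to relative phases under arbitrary common noise. The exponent is optimal for weighted sums of counts, and for $K\ge2$ it is out of reach of fringe imaging.

Two questions remain open. We have not determined whether nonlinear processing of the counts can give a better exponent at fixed $K$. We have also not designed a preparation sequence. A natural starting point is that, for given weights, the best state is the ground state of the two-body Hamiltonian $(X-1)^2+Y^2$.

## Appendix A: The noise of the extrapolating state

All implied constants in this appendix depend only on $K$ and $f$.

**Steps in $m$.** Raising $m_a$ by one changes $P_\xi$ by a polynomial that equals $1/(nt\lambda_a)$ at $w_a$ and vanishes at the other nodes. Since $1/(nt)=t^{2K}$, this polynomial is

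$$t^{2K}\prod_{b\ne a}(1-w/w_b).$$

Write $\prod_{b=1}^K(1-u/b^2)=\sum_{k=0}^Kq_ku^k$. Dividing by $1-u/a^2$ gives a polynomial whose coefficient of $u^i$ is

$$\sum_{k\le i}q_ka^{2(k-i)}=-\sum_{k>i}q_ka^{2(k-i)} .$$

The equality holds because $u=a^2$ is a root of the full product. Substituting $u=w/t^2$, we find that $\xi$ changes by the vector $E(w_a)$, where

$$E_i(w)=-\sum_{k=i+1}^Kq_k\,t^{2(K-k)}\,w^{k-i}. \tag{A1}$$

The polynomials $E_i$ do not depend on $a$, vanish at $w=0$, and have bounded coefficients for $t\le1$.

**Action of the ladder operators.** Fix a ball $\mathcal B$ containing all points within distance one of the support of $f$. Let $\mu_a=m_a/j_a$. Equations (4) and (5) give $\mu_a^2=w_aP_\xi(w_a)^2$, which is $O(t^2)$ on $\mathcal B$. For large $n$, the state (6) therefore involves only allowed values of $m$.

With $\xi=\xi(m)$, the angular momentum matrix elements give

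$$\sqrt Z\,\langle m|g_aJ_\pm^a|\psi\rangle=\lambda_a\sqrt{1-\mu_a^2+\frac{1\pm\mu_a}{j_a}}\;f\big(\xi\mp E(w_a)\big).$$

For large $n$ this vanishes outside $\mathcal B$. Define

$$H_\pm(w)=\sqrt{1-wP_\xi(w)^2}\;f\big(\xi\mp E(w)\big). \tag{A2}$$

Then $H_\pm(0)=f(\xi)$, and uniformly on $\mathcal B$,

$$\sqrt Z\,\langle m|X\pm iY|\psi\rangle=\sum_a\lambda_aH_\pm(w_a)+O(1/n). \tag{A3}$$

**Extrapolation.** The $\lambda_a$ are the values at $w=0$ of the Lagrange basis polynomials for the nodes $w_a$. The interpolation remainder formula gives

$$H_\pm(0)-\sum_a\lambda_aH_\pm(w_a)=\frac{H_\pm^{(K)}(w_*)}{K!}\prod_a(-w_a) \tag{A4}$$

for some $w_*\in[0,w_K]$. By Eq. (A1), the $K$th derivative is bounded uniformly for $\xi\in\mathcal B$ and small $t$. The right side is therefore $O(t^{2K})$. Since $1/n=t^{2K+1}$, every amplitude of $(X\pm iY-1)|\psi\rangle$ is $O(t^{2K}Z^{-1/2})$.

**Normalization.** The points $\xi(m)$ form a lattice generated by the vectors $E(w_a)$, whose lengths tend to zero. By convergence of Riemann sums, the number of lattice points in $\mathcal B$, divided by $Z$, tends to $\mathrm{vol}(\mathcal B)/\int f^2$. Hence $\|(X\pm iY-1)\psi\|=O(t^{2K})$, and the parallelogram identity gives

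$$\delta^2=\tfrac12\sum_\pm\|(X\pm iY-1)\psi\|^2=O(t^{4K}).$$

Taking the largest admissible $n$ with $2\sum_aj_a\le N$ proves the upper bound for large $N$. The remaining values of $N$ are covered by enlarging $C_K$, since $g_a=0$ gives $\delta=1$.

## Appendix B: The leading constant for two components

For $K=2$ the atom number is $3n$ and $w_1w_2=4t^4$. As $t\to0$, the polynomial $E(w)$ tends to $-(w^2,w)/4$. Expanding Eq. (A2), we find that $H_\pm''(w_*)/2$ tends uniformly to

$$-\Big(\xi_0\xi_1+\frac{\xi_0^4}8\Big)f+\frac{\partial_1^2f}{32}\pm\frac14\Big(\partial_0-\frac{\xi_0^2}2\partial_1\Big)f .$$

Change variables to $\xi_0$ and $\zeta=\xi_1+\xi_0^3/6$, which has unit Jacobian. The expression becomes $-\mathcal Af\pm\partial_{\xi_0}f/4$, where

$$\mathcal A=\xi_0\zeta-\frac{\xi_0^4}{24}-\frac{\partial_\zeta^2}{32}.$$

The state is real, so $\langle Y\rangle=0$. Dividing the weights by $\langle X\rangle=1+O(t^4)$ removes the bias. For normalized $f$, Eqs. (A3) and (A4) then give

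$$\delta^2/t^8\;\longrightarrow\;16\,\mathrm{Var}_f\,\mathcal A+\|\partial_{\xi_0}f\|^2. \tag{B1}$$

Take $f\propto\exp(-\xi_0^2/4\alpha-\zeta^2/4\beta)$. Smooth cutoffs of this function approach its value in Eq. (B1) arbitrarily closely. The three terms of $\mathcal A$ are uncorrelated, by parity in $\xi_0$ and by the product form of $f$. The right side of Eq. (B1) is

$$16\alpha\beta+\frac{8\alpha^4}3+\frac1{512\beta^2}+\frac1{4\alpha}.$$

At $\alpha=3/8$ and $\beta=1/12$ it is below $1.501$. Since $t^8=(3/N)^{8/5}$ and $3^{8/5}<5.8$, Eq. (9) follows.

## Appendix C: The lower bound for arbitrary states and weights

We construct a pulse sequence that acts almost as the identity on all atoms, yet would change the sign of any state with too small a $\delta$. The approach is modeled on the use of group commutators in estimates for sums of squares of vector fields [17]. By purification, we may take the state $\psi$ to be pure.

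**Effect of pulses on the state.** Let $G_\vartheta=X\cos\vartheta+Y\sin\vartheta$. The Cauchy–Schwarz inequality gives $\|(G_\vartheta-\cos\vartheta)\psi\|\le\delta$, and so

$$\|e^{i\tau G_\vartheta}\psi-e^{i\tau\cos\vartheta}\psi\|\le\tau\delta\qquad(\tau>0).$$

For $W=\prod_{l=1}^de^{i\tau G_{\vartheta_l}}$, telescoping gives

$$\|W\psi-e^{iS}\psi\|\le d\tau\delta,\qquad S=\tau\sum_l\cos\vartheta_l. \tag{C1}$$

On each atom of component $a$, the operator $W$ acts as $R(\tau g_a)$, where

$$R(\theta)=\prod_le^{i\theta\sigma_{\vartheta_l}/2},\qquad\sigma_\vartheta=\sigma_x\cos\vartheta+\sigma_y\sin\vartheta .$$

**Pulse synthesis.** Let $B(\theta)$ be $\sin\theta$ times a real polynomial in $\cos\theta$ of degree at most $K$, with $|B|\le1$. We claim that some sequence with $d\le4K+4$ satisfies

$$\|R(\theta)-I\|=2|B(\theta)|,\qquad\sum_l\cos\vartheta_l=4B'(0). \tag{C2}$$

The factorization used here is known from composite-pulse theory [18]. We include its proof for completeness.

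As a polynomial in $c=\cos\theta$, the function $1-B^2$ is nonnegative on the whole real line. It therefore equals $|p(c)|^2$ for a complex polynomial $p$ of degree at most $K+1$, and we may choose $p(1)=1$. Set

$$V(\theta)=\mathrm{Re}\,p+iB\sigma_x+i\,\mathrm{Im}\,p\;\sigma_z .$$

This matrix is unitary, with $V(0)=I$ and $V(-\theta)=\sigma_zV(\theta)\sigma_z$. It is a Laurent polynomial $\sum_kV_kz^k$ in $z=e^{i\theta/2}$, of degree $r\le2K+2$, whose powers all have the same parity.

If $r\ge1$, unitarity gives $V_rV_{-r}^\dagger=0$, and the symmetry gives $V_{-r}=\sigma_zV_r\sigma_z$. Hence $V_r\sigma_zV_r^\dagger=0$. It follows that $V_r$ has rank one and that $V_r=V_rQ$ for an equatorial projector $Q=(I+\sigma_\vartheta)/2$.

Multiply $V$ on the right by $e^{-i\theta\sigma_\vartheta/2}=z^{-1}Q+z(I-Q)$. The coefficients of $z^{\pm(r+1)}$ vanish, so the degree drops while the other properties are preserved. By induction, $V$ is a product of at most $2K+2$ pulses.

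The matrix $\sigma_xV\sigma_x$ is the same product with $\vartheta_l\to-\vartheta_l$. Take $R=V\sigma_xV\sigma_x$. Then $\tfrac12\mathrm{Tr}R=1-2B^2$ and $R'(0)=2iB'(0)\sigma_x$. Since $R\in SU(2)$, these two identities give Eq. (C2).

**Choice of the pulse length.** Put

$$s=\frac1{10K},\qquad\gamma=\frac{s^{2K}}{2N},\qquad T=2s^{-2K}N^{\frac{2K}{2K+1}}.$$

Then $T\gamma\le1$ and $T(sT\gamma)^{2K}=2$. Call component $a$ strong if $|g_a|\ge\gamma$, and weak otherwise. There is a $\tau\in[T/2,T]$ with

$$|\sin(\tau g_a/2)|\ge sT\gamma\qquad\text{for all strong }a. \tag{C3}$$

If $|g_a|T\le\pi$, this holds for every such $\tau$, because the left side is at least $T|g_a|/2\pi$.

Otherwise $\tau|g_a|/2$ covers an interval of length $\ell>\pi/4$. The set where $|\sin|<s$ meets it in at most $\ell/\pi+2$ pieces, each of length at most $\pi s$. This excludes a fraction at most $9s$ of the values of $\tau$. All components together exclude at most $9/10$, which proves Eq. (C3).

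**Choice of the sequence.** Let

$$B(\theta)=b\,\sin\theta\prod_{a\ \mathrm{strong}}\Big[\sin^2\frac{\tau g_a}2-\sin^2\frac\theta2\Big],\qquad0<b\le1 .$$

By Eqs. (C2) and (C3), the resulting sequence has

$$S=4\tau B'(0)\ge2bT(sT\gamma)^{2K}=4b .$$

We can therefore choose $b$ so that $S=\pi$.

On every strong component $B(\tau g_a)=0$, so $R=I$. For a weak component with weight $g$, we have $|\sin(\tau g/2)|\le T\gamma$. By Eq. (C3), each bracket in $B(\tau g)$ is then at most $s^{-2}\sin^2(\tau g_a/2)$ in modulus. Consequently

$$|B(\tau g)|\le\tau\gamma\,s^{-2K}B'(0)=\frac{\pi}{8N}.$$

Summing $\|R-I\|$ over all atoms gives $\|W-I\|\le\pi/4<1$. With $e^{iS}=-1$, Eq. (C1) now yields

$$2\le\|\psi-W\psi\|+\|W\psi+\psi\|\le1+(4K+4)T\delta .$$

This is the lower bound in Eq. (3).

## Appendix D: The single-shot limit of spatial fringes

The atom number of each component can be read from the image, so we condition on these numbers. By linearity, it suffices to treat pure states.

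In the model of Sec. III B, a position $y$ carries information only through $\chi=\kappa y\bmod2\pi$, where $\kappa$ is the fringe wave number. All integrals over angles use the normalized uniform measure.

**Number states.** Consider one component, and let $n$ now denote its atom number. The state with $k$ atoms in the first path has the position amplitude

$$F_k(\chi_1,\dots,\chi_n)=\binom nk^{-1/2}\sum_{|I|=k}\exp\Big(i\sum_{r\in I}\chi_r\Big).$$

Put $\mu_k=|2k/n-1|$ and $\nu_k=\sqrt{1-\mu_k^2}$. The coherent state with mean occupation $k$ and phase $\vartheta$ has amplitude $\sum_l\sqrt{b_l}\,e^{-il\vartheta}F_l$, where the $b_l$ are binomial weights. Its atoms are independent, each with density

$$p_{k,\vartheta}(\chi)=1+\nu_k\cos(\chi-\vartheta).$$

Summing over $n+1$ equally spaced values of $\vartheta$ removes the cross terms in $l$. Since $b_k$ is the largest of $n+1$ weights,

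$$\sum_\vartheta\prod_{r=1}^np_{k,\vartheta}(\chi_r)=(n+1)\sum_lb_l|F_l|^2\ge|F_k|^2. \tag{D1}$$

**Overlap of two fringe patterns.** Let $p,p'$ be two such densities, with imbalances $\mu<\mu'$, visibilities $\nu>\nu'$ and arbitrary phases. Set $D=\nu-\nu'$, so that $D\ge(\mu'-\mu)\mu'/2$.

Within distance $\sqrt D$ of the minimum of $p$ we have $p\le1-\nu'-D/2$. Everywhere we have $p'\ge1-\nu'$. Since $1-\nu'\le\mu'^2$, it follows that $\sqrt{p'}-\sqrt p\ge D/(4\mu')$ on an arc of measure $\sqrt D/\pi$. Thus

$$1-\int\sqrt{pp'}=\frac12\int\big(\sqrt p-\sqrt{p'}\big)^2\ge\frac{D^{5/2}}{32\pi\mu'^2}\ge\frac{(\mu'-\mu)^3}{600}.$$

Combining this with Eq. (D1) and subadditivity of the square root gives

$$\int|F_k||F_l|\le(n+1)^2\exp\big(-n|\mu_k-\mu_l|^3/600\big). \tag{D2}$$

**Estimating the imbalance.** Let $\hat k$ be the smallest maximizer of $|F_l|$ over $l$. Write $m=k-n/2$ and $\hat m=\hat k-n/2$. In the number state $k$, the probability that $\hat k=l$ is at most the left side of Eq. (D2). Hence

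$$\Pr\big(\big||\hat m|-|m|\big|>\Lambda\big)\le(n+1)^3e^{-8\Lambda^3/(600n^2)}\le(N+1)^{-3}.$$

From the full image, form the list $\mathcal L$ of all eigenvalues $M$ of $\sum_aJ_z^a$ that lie within $K\Lambda$ of one of the numbers $\sum_a\pm|\hat m_a|$. It has at most $L=2^K(2K\Lambda+1)$ entries. For every joint number state, the true $M$ is missing from the list with probability at most $N(N+1)^{-3}\le1/16$.

**From imbalance to phase.** Write the position amplitude of a general state as

$$A(\chi,\varphi)=\sum_MA_M(\chi)\,e^{-iM\varphi},\qquad\sum_M\int|A_M|^2=1 .$$

The list is unchanged when all angles of one component are shifted together, whereas each $F_k$ acquires a phase that depends on $k$. Cross terms between different joint number states therefore vanish in $\int\mathbf 1_{M\notin\mathcal L}|A_M|^2$. The preceding bound then gives

$$\sum_M\int\mathbf 1_{M\notin\mathcal L}\,|A_M|^2\le\frac1{16}.$$

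Split $A=A_{\rm in}+A_{\rm out}$ according to whether $M\in\mathcal L$. By Parseval's identity, $A_{\rm out}$ has norm at most $1/4$ as a function of $(\chi,\varphi)$. By the Cauchy–Schwarz inequality, $|A_{\rm in}|^2\le L\sum_M|A_M|^2$.

For each image, the phases within distance $\epsilon$ of $\hat\varphi$ have measure at most $\epsilon/\pi$. The triangle inequality gives

$$\Pr\big(|\hat\varphi-\varphi|\le\epsilon\big)^{1/2}\le\sqrt{L\epsilon/\pi}+\tfrac14 .$$

Choosing $\epsilon=\pi/(16L)$ proves Eq. (10).
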